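\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\R}{{\mathbb R}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Nil}{\operatorname{Nil}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\SU}{\operatorname{SU}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Long-time limits of homogeneous Ricci flows]
{On the long-time limits of three-dimensional homogeneous Ricci flows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Lott's theorem that an immortal
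three-dimensional homogeneous Ricci flow with a finite-volume quotient
converges, after rescaling, to an expanding soliton. One coordinate
formula supplies the diffeomorphisms for all of the Lie groups
involved. The required asymptotics are derived directly from the flow
equation.
\end{abstract}

\maketitle

\section{Introduction}

A Ricci flow $g(\cdot)$ is immortal if it is defined for all
$t \in (0,\infty)$. Its blow-downs are the Ricci flows
$g_s(t) = s^{-1} g(st)$, where $s > 0$. This paper gives a new proof of
the following result of Lott \cite[Theorem 1.1]{Lott (2007)}, which
identifies their limit as $s \rightarrow \infty$ in the
three-dimensional homogeneous case.

\begin{theorem} \label{main}
Let $g(\cdot)$ be an immortal homogeneous Ricci flow on a pointed
simply-connected three-manifold $(M,p)$ that has a finite-volume
quotient. Then there are a complete expanding soliton $g_\infty(\cdot)$
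on $\R^3$ and diffeomorphisms $\phi_s : (\R^3,0) \rightarrow (M,p)$ so
that
\[
\lim_{s \rightarrow \infty} \phi_s^* g_s(\cdot) \: = \: g_\infty(\cdot),
\]
smoothly on compact subsets of $\R^3 \times (0,\infty)$.
\end{theorem}

We also recover the fact that the limit depends only on the homogeneity
class. The limits are listed in Subsection \ref{list}. The other results
of \cite{Lott (2007)}, on four-manifolds, vector bundles and groupoids,
are neither used nor reproved here.

The substance of the theorem concerns left-invariant metrics on $\Nil$,
$\Sol$, $\widetilde{\Isom^+(\R^2)}$ and $\widetilde{\SL(2,\R)}$. Lott
treats these four groups one at a time. For each of them he takes the
asymptotics of the metric from Isenberg-Jackson
\cite{Isenberg-Jackson (1992)} and Knopf-McLeod
\cite{Knopf-McLeod (2001)}, and then builds diffeomorphisms suited to
that group. Glickenstein \cite{Glickenstein (2008)} also proceeds group
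by group. Glickenstein-Payne \cite{Glickenstein-Payne (2010)} put the
groups into a single phase plane by evolving the structure constants of
an orthonormal frame; see Lauret \cite{Lauret (2013)} for this method in
general. Their convergence is that of structure constants up to scale.
It does not yield Theorem \ref{main}, since it sends both
$\widetilde{\Isom^+(\R^2)}$ and $\widetilde{\SL(2,\R)}$ to the same flat
limit. In all dimensions, B\"ohm-Lafuente used geometric invariant theory
to prove subsequential convergence to expanding solitons
\cite{Bohm-Lafuente (2018)}, and full convergence for solvable groups of
real type \cite{Bohm-Lafuente (2019)}. The latter class omits the two
groups just named.

The difficulty with those two groups is that the structure constants of
$t^{-1} g(t)$ are unbounded, even though the metrics converge. Our proof
rests on the observation that this does no harm in the chart
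\begin{equation} \label{introchart}
(x,y,z) \: \mapsto \: \exp(x e_1) \exp(y e_2) \exp(z e_3),
\end{equation}
where $\{e_i\}$ is a Milnor frame, ordered by the size of its structure
constants $(a,b,-c)$. The chart is global. In it, the metric is the sum of
a part involving only $ac$ and $c/a$, and a part that carries the factor
$a-b$; see (\ref{metric}). When the rescaled structure constants diverge,
$a-b$ decays exponentially and the second part disappears. Thus we can
take $\phi_s$ to be the chart (\ref{introchart}) of the metric
$s^{-1} g(s)$, for every group. The charts at different times differ by
diagonal linear maps, and this makes the limit a soliton. No compactness
theorem is needed, and no asymptotics are quoted.

Several ingredients are borrowed. The evolution equation for the
structure constants, and the ratio $c/a$ as a variable, are as in
\cite{Glickenstein-Payne (2010)}. The asymptotics that we derive are, in
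other variables, essentially those of
\cite{Isenberg-Jackson (1992),Knopf-McLeod (2001)}. Coordinates of the
form (\ref{introchart}) are classical, and formulas in which the structure
constants appear as parameters are a standard tool in homogeneous
cosmology; see Jantzen \cite{Jantzen (1987)}.

Section \ref{prelim} fixes the definitions and reduces the theorem to the
case of a Lie group. Section \ref{ode} finds the asymptotics of the
structure constants. Section \ref{solitons} computes the metric in the
chart (\ref{introchart}) and passes to the limit.

\section{Homogeneous flows} \label{prelim}

In this section we dispose of the products of flat and Einstein metrics,
and write the remaining flows as a system of three ordinary differential
equations. The outside results used in the paper, apart from textbook
facts, are the classical statements (A), (B) and (C) below.

\subsection{Definitions}

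As in \cite[Section 3]{Lott (2007)}, a {\em homogeneous} Ricci flow is one
whose metrics are all invariant under a fixed connected Lie group that
acts transitively on $M$. Such a flow solves an ordinary differential
equation on the finite-dimensional space of invariant metrics. We assume
that $(M,g(t_0))$ covers a Riemannian manifold of finite volume for some
$t_0$. After replacing $g$ by $g_{t_0}$, we can take $t_0 = 1$.

A Ricci flow $g_\infty(\cdot)$ is an {\em expanding soliton} if
$g_\infty(t) = t \, \eta_t^* g_\infty(1)$, where the diffeomorphisms
$\eta_t$, with $\eta_1$ the identity, are generated by
$V(t) = t^{-1} V$ for some vector field $V$. Differentiating in $t$ then
gives the soliton equation
\[
\Ric(g_\infty) \: + \: \frac12 \, {\mathcal L}_{V(t)} g_\infty \: + \:
\frac{g_\infty}{2t} \: = \: 0.
\]

\subsection{Reduction to Lie groups} \label{reduction}

We use the following two facts.
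\begin{enumerate}
\item[(A)] The isometry group of a simply-connected homogeneous Riemannian
three-manifold has dimension $3$, $4$ or $6$. If the dimension is $6$ then
the manifold has constant curvature. If it is $4$ then the manifold is
$\R \times S^2$ or $\R \times H^2$, with a second factor of constant
curvature, or else it is one of the unimodular groups $\SU(2)$, $\Nil$,
$\widetilde{\SL(2,\R)}$ with a left-invariant metric. See
\cite{Patrangenaru (1996)} and \cite[Section 2]{Daniel (2007)}.
\item[(B)] A Lie group that contains a lattice is unimodular
\cite[Lemma 6.2]{Milnor (1976)}.
\end{enumerate}

Let $I$ be the identity component of $\Isom(M,g(1))$. It contains the
given transitive group, so uniqueness for ordinary differential equations
shows that $g(\cdot)$ is the $I$-invariant Ricci flow through $g(1)$. If
$\dim(I) = 3$ then $I$ acts simply transitively, since $M$ is
simply-connected. As $I$ has finite index in $\Isom(M,g(1))$, the deck
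group of the finite-volume quotient meets $I$ in a lattice. Hence $I$ is
unimodular, by (B). In view of (A), one of the following holds.
\begin{enumerate}
\item[1.] $g(1) = g_{flat} + g_E$ on $M = \R^m \times N$, where
$0 \le m \le 3$ and $g_E$ has constant curvature.
\item[2.] $g(\cdot)$ is a left-invariant flow on a simply-connected
nonabelian unimodular group $G$.
\end{enumerate}

In the first case, a flat flow is constant, and dilation by $\sqrt{s}$
identifies it with each of its blow-downs. If the flow is not flat, write
$\Ric(g_E) = - \mu g_E$ with $\mu \neq 0$. Then
$g(t) = g_{flat} + (1 + 2\mu(t-1)) g_E$. Immortality forces $\mu > 0$, so
$M$ is $H^3$ or $\R \times H^2$. Dilating $\R^m$ by $\sqrt{s}$ gives the
limit $g_{flat} + 2 \mu t \, g_E$. In each instance the limit is an
expanding soliton, with $\eta_t$ the dilation of $\R^m$ by $t^{-1/2}$.

From now on we are in the second case, and $p$ is the identity of $G$.

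\subsection{Milnor frames}

Below, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$.
\begin{enumerate}
\item[(C)] A left-invariant metric on a three-dimensional unimodular group
has a left-invariant orthonormal frame with $[X_j,X_k] = \lambda_i X_i$.
In any such frame the Ricci tensor is diagonal, with entries
$r_i = \frac12 \left( \lambda_i^2 - (\lambda_j - \lambda_k)^2 \right)$
\cite[Section 4]{Milnor (1976)}.
\end{enumerate}

Choose such a frame for $g(1)$. Reordering the $X_i$ and replacing them by
their negatives, we can permute the $\lambda_i$ and change their overall
sign. Thus we can arrange that
\begin{equation} \label{order}
\lambda_1 \ge \lambda_2 \ge \lambda_3, \qquad \lambda_1 > 0, \qquad
\lambda_2 \ge 0.
\end{equation}
Rescaling the individual $X_i$ preserves the form of the brackets, so by
(C) the flow remains diagonal. That is, $g(t)$ has an orthonormal frame
$\{X_i/\ell_i(t)\}$, whose structure constants are
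$\lambda_i(t) = \lambda_i(1) \, \ell_i/(\ell_j \ell_k)$, and
\begin{equation} \label{flow}
\dot{\ell}_i \: = \: - \, r_i \, \ell_i, \qquad
\dot{\lambda}_i \: = \: (r_j + r_k - r_i) \, \lambda_i.
\end{equation}
Each $\lambda_i$ keeps its sign, and by symmetry the planes where two of
the $\lambda_i$ agree are invariant. Hence (\ref{order}) holds at all
times.

Put $(a,b,c) = (\lambda_1, \lambda_2, -\lambda_3)$ and $\sigma = a+b+c$.
Then $\sigma \ge a \ge b \ge 0$ and $a > 0$. We have
\begin{equation} \label{ricci}
r_1 = \tfrac12 \sigma (a-b-c), \qquad
r_2 = - \tfrac12 \sigma (a-b+c), \qquad
r_3 = \tfrac12 \left( c^2 - (a-b)^2 \right),
\end{equation}
so (\ref{flow}) becomes
\begin{equation} \label{system}
\dot{a} = a \left( r_3 - \sigma (a-b) \right), \qquad
\dot{b} = b \left( r_3 + \sigma (a-b) \right), \qquad
\dot{c} = - \, c \left( r_3 + \sigma c \right).
\end{equation}

\section{Asymptotics of the structure constants} \label{ode}

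In this section we analyze (\ref{system}). The only distinction that
matters is whether $b$ vanishes.

\begin{proposition} \label{asymptotics}
For an immortal flow we have $c \ge 0$. Furthermore, as
$t \rightarrow \infty$:
\begin{enumerate}
\item[1.] If $b = 0$ then $\sqrt{t} \, (a,c)$ tends to
$(\frac12, \frac12)$ when $c > 0$, and to $(\frac{1}{\sqrt{3}}, 0)$ when
$c = 0$.
\item[2.] If $b > 0$ then $a$ and $b$ are bounded, $a-b$ decays
exponentially, and $c/a \rightarrow 0$. Also, $t \, ac$ tends to $\frac12$
when $c > 0$, and is zero when $c = 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $b = 0$. Then $c \ge 0$ by (\ref{order}). With $q = c/a$,
equation (\ref{system}) gives
\[
\dot{q} \: = \: 2 a^2 q (1-q^2), \qquad
\frac{d}{dt} \, a^{-2} \: = \: 4 - (1-q)^2.
\]
By the second equation $a^{-2} = O(t)$, so
$\int_1^\infty a^2 \, dt = \infty$. By the first, either $q \equiv 0$ or
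$q \rightarrow 1$. Then the second equation shows that $a^{-2}/t$ tends to
$3$ or $4$, respectively. This proves part 1.

Suppose that $b > 0$. If $c \neq 0$, put $u = 1/(c \sqrt{ab})$. From
(\ref{system}) we have $\dot{u} = \sigma c u$, that is,
\begin{equation} \label{u}
\dot{u} \: = \: \frac{a+b+c}{\sqrt{ab}} \: \ge \: 1.
\end{equation}
Hence $u$ cannot stay negative for all time. This shows that $c \ge 0$.

Next,
\[
\frac{\dot{b}}{b} \: = \: \frac{c^2}{2} \: + \:
(a-b) \left( \sigma - \frac{a-b}{2} \right) \: \ge \: 0.
\]
Thus $a \ge b \ge \beta$ for $t \ge 1$, where $\beta = b(1) > 0$. The
nonnegative function $\delta = a/b - 1$ satisfies
\[
\dot{\delta} \: = \: - \, 2 a \sigma \delta \: \le \: - \, 2 \beta^2 \delta,
\]
so it decays exponentially. If $c > 0$ then (\ref{u}) gives $u \ge t-1$,
and so $c \le \frac{1}{\beta(t-1)}$ for $t > 1$. This bound is trivial if
$c = 0$. It implies that $c/a \rightarrow 0$. Since
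\[
\frac{d}{dt} \log(ab) \: = \: 2 r_3 \: \le \: c^2,
\]
it also implies that $ab$ is bounded. Therefore $a$ and $b$ are bounded,
and $a - b = b \delta$ decays exponentially.

Finally, if $c > 0$ then the middle term of (\ref{u}) tends to $2$. Hence
$u/t \rightarrow 2$, and $t \, ac = \sqrt{a/b} \cdot t/u$ tends to
$\frac12$.
\end{proof}

\section{Expanding solitons as limits} \label{solitons}

In this section we write every metric under consideration in one form on
$\R^3$. We read off the limit of $t^{-1} g(t)$ from this form, and then
deduce the convergence of the flows.

\subsection{A global chart}

Fix numbers $a > 0$, $0 \le b \le a$ and $c \ge 0$. Put
\[
k = \sqrt{ac}, \qquad \alpha = \cosh(ky) \, dx, \qquad
S(z) = \frac{\sin(\sqrt{ab} \, z)}{\sqrt{ab}},
\]
where $S(z) = z$ if $b = 0$. Note that $(S')^2 + ab \, S^2 = 1$. Define
\begin{align} \label{metric}
h_{a,b,c} \: = \: & \alpha^2 \: + \: dy^2 \: + \:
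\left( dz - \sqrt{c/a} \, \sinh(ky) \, dx \right)^2 \\
& + \: (a-b) \left[ S^2 \left( a \, dy^2 - b \, \alpha^2 \right)
\: + \: 2 S S' \, \alpha \, dy \right]. \notag
\end{align}

\begin{lemma} \label{chart}
Let $G$ be a simply-connected Lie group with a left-invariant metric that
has a left-invariant orthonormal frame satisfying
\[
[e_2,e_3] = a e_1, \qquad [e_3,e_1] = b e_2, \qquad [e_1,e_2] = - c e_3.
\]
Then $h_{a,b,c}$ is a complete Riemannian metric, and
$\phi(x,y,z) = \exp(x e_1) \exp(y e_2) \exp(z e_3)$ is an isometry from
$(\R^3, h_{a,b,c})$ onto $G$.
\end{lemma}

\begin{proof}
The pullback of the Maurer-Cartan form is
\[
\phi^{-1} d\phi \: = \: e^{-z \ad e_3}
\left( e^{-y \ad e_2} e_1 \, dx \: + \: e_2 \, dy \right) \: + \: e_3 \, dz.
\]
The operator $(\ad e_2)^2$ equals $ac$ on the span of $e_1$ and $e_3$,
while $(\ad e_3)^2$ equals $-ab$ on the span of $e_1$ and $e_2$. Hence
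\begin{gather*}
e^{-y \ad e_2} e_1 = \cosh(ky) \, e_1 - \sqrt{c/a} \, \sinh(ky) \, e_3, \\
e^{-z \ad e_3} e_1 = S' e_1 - b S e_2, \qquad
e^{-z \ad e_3} e_2 = a S e_1 + S' e_2.
\end{gather*}
Thus $\phi^{-1} d\phi = \sum_i \theta^i e_i$, where
\[
\theta^1 = S' \alpha + a S \, dy, \qquad
\theta^2 = - b S \alpha + S' \, dy, \qquad
\theta^3 = dz - \sqrt{c/a} \, \tanh(ky) \, \alpha.
\]
Substituting $(S')^2 = 1 - ab \, S^2$ gives
$\sum_i (\theta^i)^2 = h_{a,b,c}$. We can solve for the coordinate forms:
\[
\alpha = S' \theta^1 - a S \theta^2, \qquad
dy = b S \theta^1 + S' \theta^2, \qquad
dz = \theta^3 + \sqrt{c/a} \, \tanh(ky) \, \alpha.
\]
So $\{\theta^i\}$ is a coframe and $\phi$ is a local isometry.

As $|S| \le |z|$ and $|S'| \le 1$, on a unit vector we have
\[
|dx| \le |\alpha| \le 1 + a|z|, \qquad |dy| \le 1 + a|z|, \qquad
|dz| \le 1 + \sqrt{c/a} \, (1 + a|z|).
\]
By Gronwall's inequality $z$ is bounded along any curve of finite length,
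and then so are $x$ and $y$. Hence $h_{a,b,c}$ is complete. It follows that
$\phi$ is a covering map. As $G$ is simply-connected, $\phi$ is a
diffeomorphism.
\end{proof}

\subsection{Convergence of the time slices}

We return to the flow. The frame $e_i(t) = \sqrt{t} \, X_i/\ell_i(t)$ is
orthonormal for $t^{-1} g(t)$, and its structure constants are
$\sqrt{t} \, (a,b,-c)$. Since $c \ge 0$, Lemma \ref{chart} applies to it.
Let $\phi_t : \R^3 \rightarrow G$ be the resulting diffeomorphism, and put
\[
h(t) \: = \: \phi_t^* \left( t^{-1} g(t) \right) \: = \:
h_{\sqrt{t} a, \sqrt{t} b, \sqrt{t} c}.
\]

\begin{lemma} \label{slices}
As $t \rightarrow \infty$, the metrics $h(t)$ converge smoothly on compact
subsets of $\R^3$ to a complete metric $h_\infty$.
\end{lemma}

\begin{proof}
Suppose that $b = 0$. Then $S(z) = z$, and the parameters of $h(t)$
converge by Proposition \ref{asymptotics}. From (\ref{metric}), the limit
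is $h_{1/2,0,1/2}$ or $h_{1/\sqrt{3},0,0}$. These are complete by Lemma
\ref{chart}.

Suppose that $b > 0$, and consider (\ref{metric}) with the parameters
$\sqrt{t} \, (a,b,c)$. By Proposition \ref{asymptotics}, $k^2 = t \, ac$
converges and $c/a \rightarrow 0$. So the first line of (\ref{metric})
converges smoothly on compact sets to
\begin{equation} \label{product}
h_\infty \: = \: \cosh^2(\kappa y) \, dx^2 \: + \: dy^2 \: + \: dz^2,
\end{equation}
where $\kappa^2 = \frac12$ if $c > 0$ and $\kappa = 0$ if $c = 0$. This
metric is complete, as it dominates the Euclidean one. The parameters
$\sqrt{t} \, a$ and $\sqrt{t} \, b$ are $O(\sqrt{t})$. Hence on a compact
set, each spatial derivative of the square bracket in (\ref{metric}) grows
at most polynomially in $t$. The factor $\sqrt{t} \, (a-b)$ in front of the
bracket decays exponentially. So the second line tends smoothly to zero.
\end{proof}

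\subsection{Proof of Theorem \ref{main}}

Write $(x_1,x_2,x_3) = (x,y,z)$. The differential of $\phi_t$ at the origin
sends $\partial_i$ to $e_i(t)$, so $t \, r_i(t)$ is the value of
$\Ric(h(t))(\partial_i, \partial_i)$ at the origin. By Lemma \ref{slices}
it has a limit $\rho_i$ as $t \rightarrow \infty$. Then (\ref{flow}) gives
\[
\lim_{s \rightarrow \infty} \frac{\ell_i(st)}{\ell_i(s)} \: = \:
\lim_{s \rightarrow \infty}
\exp \left( - \int_s^{st} r_i(\tau) \, d\tau \right) \: = \: t^{-\rho_i},
\]
uniformly for $t$ in compact subsets of $(0,\infty)$.

The vectors $e_i(s)$ and $e_i(st)$ are proportional. Consequently
$\phi_s = \phi_{st} \circ D_{s,t}$, where $D_{s,t}$ is the diagonal linear
map with entries $t^{-1/2} \, \ell_i(st)/\ell_i(s)$. We have just shown
that $D_{s,t}$ converges to
\[
\eta_t \: = \: \diag \left( t^{-\frac12-\rho_1}, t^{-\frac12-\rho_2},
t^{-\frac12-\rho_3} \right).
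\]
Therefore, as $s \rightarrow \infty$,
\begin{equation} \label{limit}
\phi_s^* g_s(t) \: = \: t \, D_{s,t}^* \, h(st) \: \longrightarrow \:
t \, \eta_t^* h_\infty \: =: \: g_\infty(t).
\end{equation}
The convergence holds with all spatial derivatives, uniformly on compact
subsets of $\R^3 \times (0,\infty)$. Each $\phi_s^* g_s(\cdot)$ is a Ricci
flow, so its time derivatives are given by universal expressions in its
spatial derivatives. Hence the convergence is smooth in space and time,
and $g_\infty(\cdot)$ is a Ricci flow. It is complete because $h_\infty$
is. The maps $\eta_t$ are generated by $t^{-1} V$, where
$V = - \sum_i (\frac12 + \rho_i) \, x_i \, \partial_i$. So (\ref{limit})
exhibits $g_\infty(\cdot)$ as an expanding soliton. This proves the
theorem. \qed

\subsection{The limits} \label{list}

The signs of $b$ and $c$ determine the group $G$
\cite[Section 4]{Milnor (1976)}; the excluded case $c < 0$ is $\SU(2)$.
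They also determine $h_\infty$, and hence $g_\infty(\cdot)$. Reading the
numbers $\rho_i$ from (\ref{ricci}) and (\ref{product}), we obtain the
following list.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|l|l|l}
\text{signs} & G & h_\infty & \eta_t \\ \hline
b = 0, \ c = 0 & \Nil & h_{1/\sqrt{3},0,0} &
\diag(t^{-2/3}, t^{-1/3}, t^{-1/3}) \\
b = 0, \ c > 0 & \Sol & h_{1/2,0,1/2} &
\diag(t^{-1/2}, 1, t^{-1/2}) \\
b > 0, \ c = 0 & \widetilde{\Isom^+(\R^2)} & dx^2 + dy^2 + dz^2 &
\diag(t^{-1/2}, t^{-1/2}, t^{-1/2}) \\
b > 0, \ c > 0 & \widetilde{\SL(2,\R)} &
\cosh^2(y/\sqrt{2}) \, dx^2 + dy^2 + dz^2 &
\diag(1, 1, t^{-1/2})
\end{array}
\]
The limits are, in order, the $\Nil$ soliton, the $\Sol$ soliton, flat
$\R^3$ and the product soliton on $H^2 \times \R$. The flows of Subsection
\ref{reduction} on $\R^3$, $\R \times H^2$ and $H^3$ converge to the
solitons on these same spaces, with Einstein constant $- \frac{1}{2t}$ on
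the hyperbolic factor.

\begin{remark}
The finite-volume quotient was used only to show that $I$ is unimodular
when $\dim(I) = 3$. Hence the proof also applies to any immortal flow on a
simply-connected three-manifold that is invariant under a transitive
effective action of a connected unimodular group.
\end{remark}

\end{document}
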